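# Ordinal minimum spanning trees have constant distortion: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each point of a finite metric space ranks the other points by distance, and we must choose a light spanning tree from the rankings alone. Ghassemi, Seddighin and Seddighin obtained distortion O(log n) in general, 2^{O(D)} in doubling dimension D, and O(log\* n) with O(n) extra comparisons. They use three algorithms, and their doubling bound relies on the light-spanner theorem for doubling metrics. We replace the three analyses with one elementary argument, which gives distortion O(1) in every metric with no extra comparisons. We also give short proofs of their two remaining theorems: exact optimality on tree metrics and the lower bound 3/2.

## 1. Introduction

Let d be a metric on a set V of n ≥ 2 points. Distinct points may be at distance zero. Write d(T) for the total length of a graph T, and OPT for the length of a minimum spanning tree (MST).

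Each point ranks the others in nondecreasing order of distance, breaking ties arbitrarily. An *ordinal algorithm* sees only these rankings and returns a spanning tree T. It has *distortion at most α* if d(T) ≤ α·OPT for every metric consistent with the rankings.

### Previous results

The best bounds I know of are the five theorems of Ghassemi, Seddighin and Seddighin [1].

- **(A)** Distortion O(log n) is achievable in general metrics. As they note, this also follows from the nearest-neighbor heuristic [2].
- **(B)** Distortion 2^{O(D)} is achievable in doubling dimension D.
- **(C)** Distortion O(log\* n) is achievable in general metrics with O(n) additional comparisons of edge lengths.
- **(D)** Distortion 1 is achievable when d is the path metric of a nonnegatively weighted tree on V.
- **(E)** For every ε > 0, no deterministic ordinal algorithm has distortion at most 3/2 − ε.

They leave open the gap between (A) and (E), the dependence on D in (B), and whether o(n) comparisons suffice for constant distortion.

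Their proof of (B) introduces the following notion, under the name *endpoint cut stability*. Deleting an edge uv from a spanning tree splits V into u's side and v's side. Call the tree **stable** if, for each of its edges uv, taken in both orientations,

$$d(u,x)\ge d(u,v)\qquad\text{for every } x \text{ on } v\text{'s side}.$$

They construct a stable tree from the rankings and charge its edges to a (1+ε)-spanner. They then apply the theorem of Borradaile, Le and Wulff-Nilsen [3] that metrics of doubling dimension D have such spanners of length ε^{−O(D)}·OPT.

### What is new

**Theorem 1.** *In every finite metric space, every stable spanning tree T satisfies d(T) ≤ 5500·OPT. Consequently, a deterministic polynomial-time ordinal algorithm has constant distortion.*

Theorem 1 implies (A), and it implies (C) with no comparisons. It also implies (B), because D ≥ 1 unless all distances vanish. It therefore settles the three questions above up to a constant factor.

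The proof is one counting lemma followed by an integration, and it uses no external theorem. In the earlier proof of (B), most of the work lies inside [3]. That paper subdivides the MST, builds a hierarchy of clusters in four phases per level, and maintains diameter and credit invariants between levels. Here the potential at each scale is defined as a minimum, so nothing has to be maintained between scales. No spanners, clusters or doubling estimates appear.

Section 4 derives (D) in one paragraph, replacing the separate algorithm and case analysis of [1]. Section 5 proves (E) by a direct count, without the Fibonacci identities and tree-modification lemma of [1].

I have not optimized the constant. The explicit bound 2 log₂\* n − 1 behind (C), which uses comparisons, remains numerically smaller for every practical n.

### Ideas taken from elsewhere

Stable trees, their construction and the block pattern in Section 5 come from [1]. Paying for the edges of one scale with the length saved by coarsening a tree is an idea from the light-spanner literature [3, 4, 5]. Theorem 1 is similar in spirit to the Euclidean weight bound for edge sets with the isolation property [6].

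## 2. Stable trees

The following is a compact form of the construction in [1].

**Lemma 2.** *From the rankings one can compute, in polynomial time, a spanning tree that is stable for every consistent metric.*

*Proof.* Draw an arrow from the edge ux to the edge uv whenever u ranks x before v. Lengths never decrease along arrows. Let c(e) be the number of edges from which e is reachable, including e itself. Return a minimum spanning tree T for the weights c.

Suppose that uv ∈ T, that x is on v's side, and that d(u,x) < d(u,v). There is an arrow from ux to uv, while ux is not reachable from uv. Hence c(ux) < c(uv). Then T − uv + ux is a spanning tree of smaller c-weight, a contradiction. ∎

Fix a stable tree T and root it anywhere. The *tail* of an edge is its endpoint farther from the root in the tree, and its other endpoint is its *head*. Theorem 1 uses only two consequences of stability.

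**Separation.** *The tails of distinct edges e, g ∈ T are at distance at least min{d(e), d(g)}.*

Indeed, one of the two tails, say that of g, is not a descendant of the other. It lies on the head's side of e, so its distance from the tail of e is at least d(e).

**Detour.** *If uv ∈ T, then every walk from u to v with steps of length at most t has length at least 2d(u,v) − t.*

Indeed, some step xy goes from u's side to v's side. The part of the walk up to y has length at least d(u,y) ≥ d(u,v). The part from x onward has length at least d(x,v) ≥ d(u,v). These two parts overlap only in that step.

**Remark.** Separation alone gives (A), by the classical packing argument (compare [2, 7]). Let w_k be the k-th largest edge length in T. The root and the tails of the k longest edges are pairwise at least w_k apart. Shortcutting a doubled MST to a tour of these points gives (k+1)w_k ≤ 2·OPT. Summing over k yields d(T) ≤ 2 ln n·OPT. So the same tree also meets the explicit bound 2⌈log₂ n⌉ of [1] for every n.

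## 3. Proof of Theorem 1

Fix an MST M. For r > 0, an **r-skeleton** is a tree H on a subset of V such that

- every point of V is within distance r of a vertex of H, and
- every edge of H longer than r belongs to M.

Let f(r) be the minimum length of an r-skeleton. The function f is nonincreasing. Since M is always a skeleton, 0 ≤ f ≤ OPT. Put

$$E_r=\{e\in T:\ 20r\le d(e)\le 25r\},\qquad m(r)=\#\{e\in M:\ d(e)>r\}.$$

**Lemma 3.** *For every r > 0,*

$$|E_r|\ \le\ 12\left(m(r)+\frac{f(r)-f(34r)}{r}\right).$$

The idea is that a skeleton with many substantial leaves can be shortened by trimming them. A skeleton with few leaves consists of few paths, and along these paths the edges of E_r provide shortcuts.

*Proof.* Assume E_r ≠ ∅, and write m = m(r) and Δ = f(r) − f(34r). Take a shortest r-skeleton H and root it anywhere. Call an edge *long* if its length exceeds r. Then H has at most m long edges.

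**Step 1: trim the skeleton to a few paths.** The *branch* of a non-root vertex consists of the subtree below it together with its parent edge. Delete every vertex whose branch has length at most r. This leaves a subtree H′ containing the root. Each deleted vertex is within r of a vertex of H′, so H′ is a 2r-skeleton. It has more than one vertex, since otherwise V would have diameter at most 4r.

Let b be the number of childless vertices of H′. At least b − m of them have a parent edge that is not long. Deleting these vertices from H′ would give a 3r-skeleton. That skeleton omits their branches in H, which are edge-disjoint and each longer than r. Thus f(3r) ≤ f(r) − (b − m)r, and so

$$b\le m+\Delta/r. \tag{1}$$

Cut H′ at its root and at every vertex with at least two children. This splits it into at most 2b paths. Discarding the long edges leaves at most 2b + m edge-disjoint paths, some possibly single vertices, which we call *bare paths*. They cover the vertices of H′, they contain no long edge, and their interior vertices have degree 2 in H′.

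**Step 2: find shortcuts that do not interfere.** For each e ∈ E_r, choose vertices u_e and v_e of H′ within 2r of the tail and the head of e, respectively. Then:

- **(a)** 16r ≤ d(u_e, v_e) ≤ 29r, by the triangle inequality.
- **(b)** d(u_e, u_g) ≥ 16r for distinct e, g ∈ E_r, by Separation.
- **(c)** Every path from u_e to v_e without long edges has length at least 34r. Indeed, adding two steps of length at most 2r gives a walk between the ends of e, and by Detour this walk has length at least 38r.

On each bare path, list the vertices of the form u_e in order as z₁, …, z_k. Take the subpaths from z₁ to z₅, from z₅ to z₉, and so on, and call them *arcs*. This bare path yields at least k/4 − 1 arcs. Hence the total number q of arcs satisfies

$$q\ \ge\ |E_r|/4-(2b+m). \tag{2}$$

Denote an arc by A_e if the middle one of its five listed vertices is u_e. By (b), u_e divides A_e into two halves, each of length at least 32r. An interior vertex of one arc belongs to no other arc.

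Say that distinct arcs A_e and A_g *conflict* if v_e is interior to A_g or v_g is interior to A_e. Each v_e is interior to at most one arc. Any j ≥ 1 arcs therefore have at most j conflicts among them, so one of them conflicts with at most two of the others. Repeatedly select such an arc, and remove it and the arcs it conflicts with from consideration. This selects at least q/3 arcs, no two of which conflict.

**Step 3: take the shortcuts.** Starting from H′, process the selected arcs one at a time. Processing A_e will delete only edges and interior vertices of A_e, will keep u_e, and will add only the edge u_e v_e. Since there are no conflicts, when the turn of A_e comes, it is intact, its interior vertices still have degree 2, and v_e is still present.

The path from u_e to v_e in the current tree therefore follows one half of A_e until it reaches either v_e or the end of that half. In both cases it travels at least 32r inside A_e, using (c) in the first case. Let Q be the shortest initial segment of this path with length at least 32r.

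Delete the edges and interior vertices of Q. This leaves two components, one containing u_e and the other containing v_e. Reconnect them with the edge u_e v_e. By (a), the tree becomes shorter by at least 32r − 29r = 3r.

Every vertex deleted in this step is within 32r of some u_e that is never deleted, and every added edge has length at most 29r. Since H′ was a 2r-skeleton, the final tree is a 34r-skeleton. Its length is at most f(r) − 3r·q/3, so q ≤ Δ/r. Combining this with (1) and (2),

$$|E_r|\le 4(q+2b+m)\le 12\,(m+\Delta/r).\qquad ∎$$

**Proof of Theorem 1.** Integrate Lemma 3 over r > 0. An edge e ∈ T belongs to E_r exactly when d(e)/25 ≤ r ≤ d(e)/20. Hence

$$\int_0^\infty |E_r|\,dr=\frac{d(T)}{100},\qquad\text{and similarly}\qquad \int_0^\infty m(r)\,dr=\mathrm{OPT}.$$

The remaining integrand is nonnegative, and its integral telescopes. For 0 < α < β,

$$\int_\alpha^\beta\frac{f(r)-f(34r)}{r}\,dr=\int_\alpha^{34\alpha}\frac{f(r)}{r}\,dr-\int_\beta^{34\beta}\frac{f(r)}{r}\,dr\ \le\ \mathrm{OPT}\cdot\ln 34 .$$

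Therefore d(T) ≤ 1200(1 + ln 34)·OPT ≤ 5500·OPT. Lemma 2 supplies the algorithm. ∎

This completes the proofs of (A), (B) and (C).

## 4. Tree metrics

The same algorithm gives (D).

**Theorem 4.** *If d is the path metric of a nonnegatively weighted tree R on V, then every stable spanning tree T is an MST.*

*Proof.* Let uv ∈ T have length w > 0. Every x on the R-path from u to v satisfies d(u,x) + d(x,v) = w. By stability one of the two terms is at least w, so the other is zero. The path therefore contains an edge xy of length w with d(u,x) = d(y,v) = 0. Assign xy to uv. If u′v′ ∈ T is assigned the same edge, name its ends so that d(u,u′) = d(v,v′) = 0. Stability then puts u′ on u's side and v′ on v's side of uv, which forces u′v′ = uv. The assignment is thus injective, and d(T) ≤ d(R). Finally, R is an MST by the usual cycle criterion, because the distance between two points is at least the length of each edge on the R-path joining them. ∎

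## 5. The lower bound

We use the block pattern of [1] with different lengths. Letting h → ∞ in the next theorem gives (E).

**Theorem 5.** *On n = 2^h points, every deterministic ordinal algorithm has distortion at least 3h/(2h+1).*

*Proof.* Let V = {0, …, n−1}, and write x_ℓ for the ℓ-th bit of x, with x₁ least significant. Each x ranks the other points y by increasing value of the bitwise exclusive-or x ⊕ y. Let T be the tree returned on these rankings.

The *level* of an edge is the highest bit at which its ends differ. An *ℓ-block* is a maximal set of points that agree on all bits above ℓ. It *owns* the level-ℓ edges inside it.

For each ℓ-block C with ℓ ≥ 2, choose a bit s_C, and call an edge xy owned by C *cheap* if x_{ℓ−1} = y_{ℓ−1} = s_C. No level-1 edge is cheap. Choose the bits so that every block that owns an edge of T owns one that is not cheap. For an edge xy of level ℓ, set

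$$d(x,y)=\begin{cases}2\cdot 2^\ell&\text{if } xy \text{ is cheap},\\ 3\cdot 2^\ell&\text{otherwise.}\end{cases}$$

Edges of higher level are strictly longer.

*The rankings are consistent with d.* Suppose x ⊕ y < x ⊕ z. The level of xy is at most that of xz. If both levels equal ℓ and xz is cheap, then bit ℓ−1 of x ⊕ z is zero. The same then holds for x ⊕ y, so xy is cheap too.

*The triangle inequality holds.* Given three distinct points, let ℓ be the highest bit on which they do not all agree, and name them so that x_ℓ = y_ℓ ≠ z_ℓ. Then xy is the shortest side. If the other two sides differ in length, they differ by 2^ℓ and x_{ℓ−1} ≠ y_{ℓ−1}. In that case d(x,y) ≥ 2·2^{ℓ−1} = 2^ℓ, as required.

*The optimum is at most (2h+1)n.* For each 1 ≤ ℓ ≤ h, take one owned edge from every ℓ-block, choosing a cheap one when ℓ ≥ 2. These edges form a spanning tree. Level 1 contributes 3n, and every other level contributes 2n.

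*The tree T has length at least 3hn.* Fix ℓ. There are k = n/2^ℓ blocks of level ℓ. Suppose j of them own an edge of T. Deleting the edges of level above ℓ from T leaves at least j + 2(k − j) components, so there are at least 2k − j − 1 such edges. In addition, T has at least j non-cheap edges of level ℓ. Thus at least 2k − 1 edges of T have length at least 3·2^ℓ.

List the edges of T from longest to shortest. Those in positions k, …, 2k−1 have total length at least 3·2^ℓ·k = 3n. These ranges of positions are disjoint for ℓ = 1, …, h, so d(T) ≥ 3hn. ∎
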